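\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbf{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\iter}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Solitary waves in finite depth]{Uniqueness of solitary waves for the generalised intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitary waves of the generalised intermediate long wave equation are described by the non-local equation $D \coth(D) u + c u = u^p$ on the real line. For all $p > 1$ and $c > -1$, that is, for every power, depth and positive speed, this equation is proved to have exactly one positive solution of finite energy, up to translations. The linearisation at this solution has one negative eigenvalue, and its kernel is spanned by $u'$. This extends the theorem of Albert and Toland, who treated the integrable case $p = 2$. No assumption on the energy level or the Morse index is made. The equation has no scaling symmetry, and its place in the proof is taken by a third order differential inequality, derived from a reverse Schwarz--Pick estimate for the harmonic extension of $u$.
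\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

This article deals with solitary waves of the \emph{generalised intermediate long wave equation}
\begin{equation}
\label{eq:gilw}
 \partial_t \eta + \partial_x (\eta^p) - \partial_x \bigl(D \coth(\delta D) - \delta^{-1}\bigr) \eta = 0 ,
\end{equation}
where $D = -i \partial_x$, $\delta > 0$ and $p > 1$. For $p = 2$ this is a classical model of long internal waves in a stratified fluid of depth $\delta$, see~\cite{j77, kkd78} and the survey~\cite{s19}. The generalised Korteweg--de Vries and Benjamin--Ono equations arise from~\eqref{eq:gilw} in the limits of small and large depth.

A wave $\eta(t, x) = Q(x - \sigma t)$ of speed $\sigma > 0$, vanishing at infinity, solves~\eqref{eq:gilw} if and only if $u(x) = \delta^{1/(p - 1)} Q(\delta x)$ satisfies
\begin{equation}
\label{eq:main}
 \Lambda u + c u = u^p , \qquad \text{where $\Lambda = D \coth D$ and $c = \sigma \delta - 1 > -1$.}
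\end{equation}
By a \emph{positive solution} we mean a non-negative function $u \in H^{1/2}(\R)$, not identically zero, which satisfies~\eqref{eq:main} in the sense of distributions.

Existence of solitary waves for equations of this type is classical, see~\cite{w87}. Their uniqueness is a harder question, because methods of ordinary differential equations do not apply. When $p = 2$, the equation is integrable and a solution is known explicitly~\cite{j77}. Its uniqueness was proved by Albert and Toland~\cite{at94} (see also~\cite{a95}), after the corresponding theorem of Amick and Toland~\cite{at91} for the Benjamin--Ono equation. These proofs depend on the non-linearity being quadratic. In infinite depth, general powers were handled by Frank and Lenzmann~\cite{fl13}, who proved uniqueness and non-degeneracy of ground states. Their argument uses the homogeneity of the symbol $|\xi|$, which is lost in finite depth. The following two theorems solve the problem in finite depth for all values of the parameters.

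\begin{theorem}
\label{th:unique}
For every $p > 1$ and $c > -1$, equation~\eqref{eq:main} has a positive solution $u$, and it is unique up to translations. After a translation, $u$ is smooth, even and strictly decreasing on $(0, \infty)$.
\end{theorem}

\begin{theorem}
\label{th:nondeg}
If $u$ is a positive solution of~\eqref{eq:main}, then the operator
\[
 L = \Lambda + c - p u^{p - 1}
\]
on $L^2(\R)$, with domain $H^1(\R)$, has exactly one negative eigenvalue, counted with multiplicity. The kernel of $L$ is spanned by $u'$.
\end{theorem}

\begin{remark}
The inverse of $\Lambda + c$ has a positive kernel (Lemma~\ref{lem:kernel}). Hence, if $p$ is an even integer, or if the non-linearity is understood as $|u|^p$, then every non-zero real solution in $H^{1/2}(\R)$ is positive, and Theorem~\ref{th:unique} describes all solitary waves of positive speed. Sign-changing solutions for the non-linearity $|u|^{p - 1} u$ are not considered here.
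\end{remark}

\begin{remark}
For $p = 2$, Theorem~\ref{th:nondeg} is known from the explicit form of the solution, see Albert and Bona~\cite{ab91}. Another line of research is related to the range $1 < p \le 2$. In the variable $\log |x|$, and after a rescaling, equation~\eqref{eq:main} describes radial solutions of $(-\Delta)^{1/2} F + \lambda |x|^{-1} F = |x|^{p - 2} F^p$ in $\R^3$. For $p \le 2$ this is the Euler--Lagrange equation of a fractional Hardy--Sobolev, or Caffarelli--Kohn--Nirenberg, inequality. Non-degeneracy and uniqueness of the extremals of these inequalities are studied in~\cite{adg22, dgk24, mn21}. The exponents $p > 2$, which include the modified equation $p = 3$, are outside the scope of these inequalities. To the best of the author's knowledge, for $p > 2$ Theorems~\ref{th:unique} and~\ref{th:nondeg} were not known even for ground states, except in perturbative regimes.
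\end{remark}

The proof of Theorem~\ref{th:unique} is constructive. Below, \emph{symmetric decreasing} means non-negative, even and non-increasing on $(0, \infty)$, and $\|\ph\|^2 = \langle (\Lambda + c) \ph, \ph \rangle$.

\begin{theorem}
\label{th:iter}
Let $\ph_0 \in H^{1/2}(\R)$ be symmetric decreasing and not identically zero, and let
\[
 \ph_{n + 1} = \frac{(\Lambda + c)^{-1} \ph_n^p}{\|(\Lambda + c)^{-1} \ph_n^p\|} \, .
\]
Then $\ph_n$ converges to $u / \|u\|$ in $H^{1/2}(\R)$ at a geometric rate, where $u$ is the even positive solution of~\eqref{eq:main}.
\end{theorem}

\begin{remark}
Up to normalisation, this is Petviashvili's method of computing solitary waves. Its local convergence under spectral conditions of the type given in Theorem~\ref{th:nondeg} is due to Pelinovsky and Stepanyants~\cite{ps04}. Theorem~\ref{th:iter} asserts global convergence.
\end{remark}

The article is organised in the following way. Section~\ref{sec:ex} explains the method and illustrates it with the explicit solution for $p = 2$. Section~\ref{sec:pre} describes the operator $\Lambda$ and recalls two classical theorems. In Section~\ref{sec:basic} positive solutions are shown to be symmetric, and their behaviour at infinity is found.

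The new estimates are contained in Section~\ref{sec:ext}. There it is proved that for every even positive solution the function
\begin{equation}
\label{eq:key}
 \frac{u'' + p u^{2 p - 1} + (c^2 - 1) u}{u^p}
\end{equation}
is non-decreasing on $(0, \infty)$ (Lemma~\ref{lem:third}). Theorem~\ref{th:nondeg} is deduced in Section~\ref{sec:nondeg}, and Theorems~\ref{th:unique} and~\ref{th:iter} in Section~\ref{sec:unique}. Two applications are given in Section~\ref{sec:app}.

All function spaces are real. The pairing of $L^2(\R)$ is denoted by $\langle \cdot, \cdot \rangle$, and the norm of $L^q(\R)$ by $\|\cdot\|_q$. We write $S = \R \times (0, 1)$ and $S_+ = (0, \infty) \times (0, 1)$. The lines $y = 0$, $y = 1$ and $x = 0$ are called the \emph{bottom}, the \emph{top} and the \emph{axis}. Subscripts $x$ and $y$ stand for partial derivatives. The parameters $p > 1$ and $c > -1$ are fixed, $\psi(\xi) = \xi \coth \xi$ is the symbol of $\Lambda$, and $k$ is the unique solution of
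\[
 k \cot k = -c , \qquad 0 < k < \pi .
\]
Finally, $f(s) = s^p - c s$, so that~\eqref{eq:main} reads $\Lambda u = f(u)$, and $L = \Lambda - f'(u)$.

\section{Quadratic non-linearity}
\label{sec:ex}

This section is meant as a guide to the proof. It is not used in the remaining part of the article.

\subsection{Explicit formulae}

The operator $\Lambda$ is the Dirichlet-to-Neumann map of the strip. Thus $u$ solves~\eqref{eq:main} if it is the trace on the top of a harmonic function $U$ in $S$ such that $U = 0$ on the bottom and $U_y = f(U)$ on the top. For $p = 2$ one has
\[
 U(x, y) = k \im \tanh \frac{k (x + i y)}{2} = \frac{k \sin(k y)}{\cosh(k x) + \cos(k y)} \, .
\]
It follows that
\begin{equation}
\label{eq:explicit}
 \frac{U_y}{U} = k \cot(k y) + U , \qquad \frac{|\nabla U|}{U} = \frac{k}{\sin(k y)} \, , \qquad u'' = k^2 u + 3 c u^2 - 2 u^3 .
\end{equation}

\subsection{Main ideas}

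None of the identities~\eqref{eq:explicit} is available for general $p$, but each has a consequence which remains true. By the first one, $U_y / U$ decreases in $x > 0$. By the second one, $y |\nabla U| \ge U$. By the third one, the function~\eqref{eq:key} equals $3 c + (k^2 + c^2 - 1) / u$, and it increases in $x > 0$, because $k^2 + c^2 = (k / \sin k)^2 > 1$. These three properties are proved for all $p$, in this order, by three applications of the maximum principle.

Their role is as follows. As in~\cite{fl13}, the second even eigenfunction of the linearised problem changes sign only once on $(0, \infty)$. If it belongs to the kernel of $L$, then it is orthogonal to the range of $L$. This is impossible when the range contains a positive even function and another even function whose ratio is strictly monotone on $(0, \infty)$. In infinite depth, scaling provides the pair $u^p$, $u$. In finite depth, $u^p = -L u / (p - 1)$ is still available. For the second function we take $L z$, where
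\[
 z = x u' + f(u)
\]
is the trace of the harmonic function $x U_x + y U_y$. It turns out that $L z$ is a \emph{local} expression in $u$, and that monotonicity of~\eqref{eq:key} implies strict monotonicity of $L z / u^p$.

This proves that the second even eigenvalue of $L$ is not zero, which suffices for ground states. For a general positive solution one must also show that it is not negative. For this purpose $L$ is joined to the non-negative operator $\Lambda + c - u^{p - 1}$ by a path of operators, chosen so that the above argument applies to each of them.

\section{Preliminaries}
\label{sec:pre}

\subsection{The resolvent kernel}

The symbol of $\Lambda$ is a complete Bernstein function of $\xi^2$, and this determines the shape of the resolvent kernel.

\begin{lemma}
\label{lem:kernel}
The inverse of $\Lambda + c$ is the convolution with an integrable function $G$, which is even, positive and strictly decreasing on $(0, \infty)$. Furthermore, $e^{k x} G(x)$ has a finite positive limit as $x \to \infty$.
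\end{lemma}

\begin{proof}
We have $\psi(\xi) + c = \phi(\xi^2)$, where
\begin{equation}
\label{eq:phi}
 \phi(s) = 1 + c + \sum_{n = 1}^\infty \frac{2 s}{s + n^2 \pi^2}
\end{equation}
is a complete Bernstein function. The reciprocal of a non-zero complete Bernstein function is a Stieltjes function~\cite[Theorem~7.3]{ssv12}, that is, it has the form $\alpha / s + \beta + \int_{(0, \infty)} (s + t)^{-1} m(dt)$ with $\alpha, \beta \ge 0$ and a non-negative measure $m$. Here $\alpha = \beta = 0$, because $\phi(0) > 0$ and $\phi$ is unbounded. Since $1 / \phi$ is meromorphic, $m$ is purely atomic, with an atom at $t$ if and only if $\phi(-t) = 0$. These points are the squares of the positive solutions $k_0 < k_1 < \ldots$ of $k_j \cot k_j = -c$, and $k_0 = k$. Therefore,
\[
 G(x) = \sum_{j = 0}^\infty \alpha_j e^{-k_j |x|}
\]
with $\alpha_j > 0$, and the integral of $G$ is $1 / (1 + c)$. All assertions follow.
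\end{proof}

Let $\hil$ be the space $H^{1/2}(\R)$ with the inner product $(v, \ph) = \langle (\Lambda + c) v, \ph \rangle$ and the corresponding norm $\|\cdot\|$, which is equivalent to the usual one. The subspaces of even and odd functions are denoted by $\hil_e$ and $\hil_o$. For $2 \le q < \infty$, $\hil$ is embedded continuously into $L^q(\R)$, and compactly into $L^q$ on bounded intervals.

For a non-negative even $W \in L^2(\R)$, define $T_W v = G * (W v)$, so that
\[
 (T_W v, \ph) = \int_\R W v \ph \, dx .
\]
This is a non-negative self-adjoint operator on $\hil$, which preserves $\hil_e$ and $\hil_o$. By H\"older's inequality, the norm of $T_W - T_{\tilde{W}}$ does not exceed $C \|W - \tilde{W}\|_2$. Approximation by bounded, compactly supported $\tilde{W}$ shows that $T_W$ is compact. We denote by $\mu(W)$ the second largest eigenvalue of $T_W$ on $\hil_e$, with eigenvalues repeated according to multiplicity. By the min-max principle, $\mu(W)$ depends continuously on $W \in L^2(\R)$.

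\subsection{Harmonic extension}

The \emph{extension} of $v \in \hil$ is the function
\begin{equation}
\label{eq:poisson}
 V(x, y) = \int_\R K(x - t, y) v(t) dt , \qquad \text{where } K(x, y) = \frac{\sin(\pi y)}{2 (\cosh(\pi x) + \cos(\pi y))} \, .
\end{equation}
The Fourier transform of $K(\cdot, y)$ is $\sinh(y \xi) / \sinh \xi$. Hence $V$ is harmonic in $S$, it belongs to $H^1(S)$, its trace on the bottom is $0$, and its trace on the top is $v$. If $v$ is bounded and continuous, then $V$ is continuous on $\overline{S}$. Suppose that $\Phi \in H^1(S)$ has trace $0$ on the bottom and trace $\ph$ on the top. Then
\begin{equation}
\label{eq:dirichlet}
 \iint_S \nabla V \cdot \nabla \Phi \, dx dy = \langle \Lambda v, \ph \rangle , \qquad \iint_S |\nabla \Phi|^2 dx dy \ge \langle \Lambda \ph, \ph \rangle .
\end{equation}
Equality holds in the second formula only if $\Phi$ is the extension of $\ph$.

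\subsection{Classical results}

The first of the following theorems is a case of~\cite[Theorem~XIII.43]{rs78}. The second one is the usual local regularity theory for the Neumann problem; see~\cite[Section~2]{cs05} for its use with non-linear boundary conditions.

\begin{theorem}[Perron--Frobenius theorem]
\label{th:pf}
If a compact, non-negative self-adjoint integral operator on $L^2$ has an almost everywhere positive kernel, then its largest eigenvalue is simple, and it is the only eigenvalue with a non-negative eigenfunction.
\end{theorem}

\begin{theorem}[boundary regularity]
\label{th:reg}
Let $V$ be a bounded harmonic function of class $H^1$ in $(-R, R) \times (0, 1)$, which vanishes on the bottom and satisfies $V_y = g$ on the top in the weak sense. Let $0 < R' < R$, $0 < \alpha < 1$ and $j \ge 0$. If $g$ is bounded, then $V$ is of class $C^\alpha$ on $[-R', R'] \times [0, 1]$. If $g$ is of class $C^{j, \alpha}$, then $V$ is of class $C^{j + 1, \alpha}$ on this set. In both cases the norm of $V$ is bounded by a constant times the sum of $\sup |V|$ and the corresponding norm of $g$.
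\end{theorem}

\section{Basic properties of positive solutions}
\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:nondeg}, $u$ is an arbitrary positive solution, $U$ is its extension, and
\[
 \gamma = u^{p - 1} , \qquad \rho = (p - 1) u^{p - 1} .
\]
Since $u^p \in L^2(\R)$, the function $u = G * u^p$ belongs to $H^1(\R)$. Hence it is continuous, it tends to zero at infinity, and by Lemma~\ref{lem:kernel} it is everywhere positive. It follows that $u^p \in H^1(\R)$, and so $u \in H^2(\R)$.

\subsection{Symmetry}

The next result is proved by the method of moving planes in the integral form of Chen, Li and Ou~\cite{clo06}.

\begin{lemma}
\label{lem:sym}
After a translation, $u$ is even and $u' < 0$ on $(0, \infty)$.
\end{lemma}

\begin{proof}
Let $u_t(x) = u(2 t - x)$ and $G_t(x, s) = G(x - s) - G(x + s - 2 t)$. For $x, s > t$ we have $0 < G_t(x, s) \le G(x - s)$, and
\begin{equation}
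\label{eq:planes}
 u_t(x) - u(x) = \int_t^\infty G_t(x, s) \bigl(u_t(s)^p - u(s)^p\bigr) ds .
\end{equation}
Let $E_t = \{x > t : u_t(x) < u(x)\}$. On $E_t$ one has $u^p - u_t^p \le p \gamma (u - u_t)$. Taking the supremum of $u - u_t$ over $E_t$ in~\eqref{eq:planes}, we see that $E_t$ is empty whenever
\[
 \sup_{x \in \R} \int_{E_t} G(x - s) p \gamma(s) ds < 1 .
\]
Recall that $G$ is integrable, and that $\gamma$ is bounded and tends to zero at infinity. Thus there are $R, \eps > 0$ such that $E_t$ is empty whenever $E_t \cap [-R, R]$ has measure less than $\eps$. In particular, $E_t$ is empty for $t \ge R$.

Let $t_0$ be the infimum of those $t$ for which $E_s$ is empty for all $s \ge t$. It is finite, for otherwise $u$ would be non-increasing on $\R$. By continuity, $u_{t_0} \ge u$ on $(t_0, \infty)$. Suppose that these two functions are not equal. Then $u_{t_0} > u$ on $(t_0, \infty)$ by~\eqref{eq:planes}, and so the measure of $E_t \cap [-R, R]$ tends to zero as $t \nearrow t_0$. This contradicts the definition of $t_0$.

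Therefore, $u$ is symmetric about $t_0$ and non-increasing on $(t_0, \infty)$. We may assume that $t_0 = 0$. Then, for $x > 0$,
\begin{equation}
\label{eq:derivative}
 u'(x) = \int_0^\infty G_0(x, s) p \gamma(s) u'(s) ds < 0 . \qedhere
\end{equation}
\end{proof}

From now on $u$ is assumed to be even. Since $K(\cdot, y)$ is even and strictly decreasing on $(0, \infty)$, formula~\eqref{eq:poisson} gives
\begin{equation}
\label{eq:ux}
 U > 0 \text{ for $0 < y \le 1$,} \qquad U_x < 0 \text{ for $x > 0$ and $0 < y \le 1$.}
\end{equation}

\subsection{Behaviour at infinity}

\begin{lemma}
\label{lem:infinity}
The function $U / y$ extends to a smooth positive function on $\overline{S}$. All derivatives of $U$, including $U$ itself, are $O(e^{-k |x|})$, and all derivatives of $\log(U / y)$ of positive order are bounded. As $x \to \infty$, uniformly in $y \in (0, 1]$,
\begin{equation}
\label{eq:limit}
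 \frac{y |\nabla U|}{U} \to \frac{k y}{\sin(k y)} \, .
\end{equation}
\end{lemma}

\begin{proof}
Choose $l \in (k / p, k)$. By Lemma~\ref{lem:kernel}, $M = \int_\R G(x) e^{l |x|} dx$ is finite. Since $\gamma$ tends to zero at infinity, $u^p \le u / (2 M) + C e^{-l |x|}$ for some $C$. Hence
\[
 u \le \frac{G * u}{2 M} + C M e^{-l |x|} .
\]
Convolution with $G / (2 M)$ reduces at least by half both the supremum norm and the supremum norm with weight $e^{l |x|}$. By iteration, $u \le 2 C M e^{-l |x|}$. Since $p l > k$, the function $e^{k x} u(x)^p$ decays exponentially at $\pm \infty$. The function $e^{k x} G(x)$ is the sum of an integrable function and a bounded function with a positive limit at $\infty$. The convolution of $e^{k x} G(x)$ and $e^{k x} u(x)^p$ is $e^{k x} u(x)$. It is therefore bounded, and it has a limit $A > 0$ as $x \to \infty$.

For $s \ge 0$, let $U^{(s)}(x, y) = e^{k s} U(s + x, y)$. Recall that $k < \pi$, so that $\int_\R K(x, y) e^{k x} dx = \sin(k y) / \sin k$. By~\eqref{eq:poisson} and dominated convergence, the functions $U^{(s)}$ are uniformly bounded on $[-2, 2] \times [0, 1]$, and
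\begin{equation}
\label{eq:profile}
 \lim_{s \to \infty} U^{(s)}(x, y) = A e^{-k x} \, \frac{\sin(k y)}{\sin k} \, .
\end{equation}
On $[-2, 2] \times \{1\}$ they are uniformly bounded away from zero, and they satisfy
\[
 U^{(s)}_y = e^{-(p - 1) k s} (U^{(s)})^p - c U^{(s)} .
\]
Repeated application of Theorem~\ref{th:reg} shows that $U^{(s)}$ is bounded in $C^j([-1, 1] \times [0, 1])$ for each $j$, uniformly in $s \ge 0$. This proves smoothness and decay of $U$. It also shows that~\eqref{eq:profile} holds uniformly on $[-1, 1] \times [0, 1]$, together with all derivatives.

Since $U(x, y) / y = \int_0^1 U_y(x, t y) dt$, the same is true after both sides of~\eqref{eq:profile} are divided by $y$. The right-hand side then becomes positive on $[-1, 1] \times [0, 1]$. Finally, $U_y > 0$ on the bottom by Hopf's lemma. The remaining assertions follow.
\end{proof}

\subsection{Principal eigenvalues}

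\begin{lemma}
\label{lem:pf}
We have $\mu(\gamma) < 1$. Furthermore,
\begin{equation}
\label{eq:odd}
 \int_\R p \gamma \ph^2 dx \le \|\ph\|^2 \qquad \text{for $\ph \in \hil_o$,}
\end{equation}
with equality if and only if $\ph$ is a multiple of $u'$.
\end{lemma}

\begin{proof}
Define $E : \hil \to L^2(\R)$ by $E v = \gamma^{1/2} v$. The operators $T_\gamma = E^* E$ and $E E^*$ have the same non-zero eigenvalues, and $E$ maps eigenspaces of the former onto those of the latter. The kernel $\gamma(x)^{1/2} G(x - s) \gamma(s)^{1/2}$ of $E E^*$ is positive, and $T_\gamma u = u$. By Theorem~\ref{th:pf}, $1$ is the largest eigenvalue of $T_\gamma$, and it is simple. Thus $\mu(\gamma) < 1$.

On odd functions, identified with functions on $(0, \infty)$, the kernel of $E E^*$ is $\gamma(x)^{1/2} G_0(x, s) \gamma(s)^{1/2}$, which is again positive. By~\eqref{eq:derivative}, $-\gamma^{1/2} u'$ is a positive eigenfunction with eigenvalue $1 / p$. Another application of Theorem~\ref{th:pf} completes the proof.
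\end{proof}

\section{Estimates of the harmonic extension}
\label{sec:ext}

Throughout this section,
\[
 w = \log U , \qquad a = -w_x , \qquad b = w_y , \qquad r = (a^2 + b^2)^{1/2} .
\]
By~\eqref{eq:ux}, $a > 0$ for $x > 0$ and $0 < y \le 1$. By Lemma~\ref{lem:infinity}, the functions $a$, $b - 1 / y$ and $b_x$ extend to bounded smooth functions on $\overline{S}$. Since $U$ is harmonic, $\Delta w = -r^2$. Therefore,
\begin{equation}
\label{eq:ab}
 a_y = -b_x , \qquad b_y = a_x - r^2 .
\end{equation}
The boundary condition $U_y = f(U)$ gives
\begin{equation}
\label{eq:top}
 b = \gamma - c \quad \text{and} \quad b_x = -\rho a \quad \text{on the top.}
\end{equation}

\subsection{Three maximum principles}

\begin{lemma}
\label{lem:first}
The function $N = U b_x = U_{x y} - U_x U_y / U$ satisfies
\begin{equation}
\label{eq:jacobi}
 \Delta N = 2 r^2 N \qquad \text{in $S$,}
\end{equation}
and $N \le 0$ in $\overline{S}_+$.
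\end{lemma}

\begin{proof}
Differentiate the equation $\Delta w + |\nabla w|^2 = 0$ in $x$ and in $y$. This gives
\[
 \Delta w_{x y} + 2 \nabla w \cdot \nabla w_{x y} = -2 \nabla w_x \cdot \nabla w_y = -2 w_{x y} \Delta w = 2 r^2 w_{x y} .
\]
Since $U$ is harmonic, the left-hand side is equal to $\Delta(U w_{x y}) / U$, and~\eqref{eq:jacobi} follows.

The function $N$ is continuous on $\overline{S}_+$. It vanishes on the axis and on the bottom, it tends to zero as $x \to \infty$, and it is non-positive on the top by~\eqref{eq:top}. If it took a positive value, it would have a positive maximum in $S_+$. At this point $\Delta N \le 0 < 2 r^2 N$, which is impossible.
\end{proof}

The function $U$ is the imaginary part of a holomorphic map of $S$ into the upper half-plane. The next lemma says that this map does not decrease the hyperbolic metric $y^{-2} (dx^2 + dy^2)$. This is the reverse of the Schwarz--Pick inequality for Nevanlinna--Pick functions. The interior step of the proof is the argument of Ahlfors~\cite{a38}.

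\begin{lemma}
\label{lem:second}
We have $y r \ge 1$ for $x \ge 0$ and $0 < y \le 1$.
\end{lemma}

\begin{proof}
The function $y r$ extends continuously to $\overline{S}_+$, and it is equal to $1$ on the bottom. By~\eqref{eq:limit}, its limit as $x \to \infty$ is at least $1$, uniformly in $y$. On the axis, $U_{y y} = -U_{x x} \ge 0$, because $U(\cdot, y)$ has a maximum at $0$. Hence $U(0, \cdot)$ is convex. Since $U(0, 0) = 0$, it follows that $y U_y \ge U$, and so $y r \ge 1$ on the axis.

Suppose that the assertion is false. Then $\tau = \log(y r)$ attains a negative minimum at a point with $x > 0$ and $0 < y \le 1$. In $S_+$ the gradient of $U$ does not vanish, so $\log |\nabla U|$ is harmonic. Since $\tau = \log y + \log |\nabla U| - w$, we obtain
\[
 \Delta \tau = r^2 - y^{-2} = y^{-2} (e^{2 \tau} - 1) .
\]
This rules out a negative minimum in $S_+$.

Thus the minimum is attained on the top, and at this point $r < 1$, $r_x = 0$ and $\tau_y \le 0$. From $a a_x + b b_x = 0$ and~\eqref{eq:top} we find that $a_x = \rho b$. By~\eqref{eq:ab}, $a_y = \rho a$ and $b_y = \rho b - r^2$. Hence
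\[
 r r_y = a a_y + b b_y = (\rho - b) r^2 .
\]
It follows that $\tau_y = 1 + \rho - b \ge 1 - r > 0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:third}
The function $u^{-p} u'' + p u^{p - 1} + (c^2 - 1) u^{1 - p}$ is non-decreasing on $(0, \infty)$.
\end{lemma}

\begin{proof}
Define
\begin{equation}
\label{eq:p1}
 P = N - (p - 1) U_x \Bigl(b - \frac{1}{y} + 1 + c\Bigr) .
\end{equation}
This function is smooth on $\overline{S}$. It vanishes on the axis and on the bottom, and it tends to zero as $x \to \infty$. On the top, by~\eqref{eq:top}, $N = \rho u'$ and the expression in parentheses equals $\gamma$. Therefore, $P$ vanishes on the top as well.

Since $U_x b = U_{x y} - N$, we also have
\begin{equation}
\label{eq:p2}
 P = p N - (p - 1) \Bigl(U_{x y} - \frac{U_x}{y}\Bigr) - (p - 1) (1 + c) U_x .
\end{equation}
If $F$ is harmonic, then $\Delta(F / y) = -2 F_y / y^2 + 2 F / y^3$, so that $F_y - F / y$ is annihilated by $\Delta - 2 / y^2$. We apply this to $F = U_x$ and use~\eqref{eq:jacobi}. The result is
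\[
 \Delta P - \frac{2}{y^2} \, P = 2 p \Bigl(r^2 - \frac{1}{y^2}\Bigr) N + \frac{2 (p - 1) (1 + c)}{y^2} \, U_x .
\]
By Lemmas~\ref{lem:first} and~\ref{lem:second} and by~\eqref{eq:ux}, the right-hand side is negative in $S_+$. At a negative interior minimum of $P$ the left-hand side would be positive. Hence $P \ge 0$ in $S_+$, and so $P_y(x, 1) \le 0$ for $x > 0$.

It remains to evaluate this derivative. On the top,
\[
 U_y = u b , \qquad U_{x y} = f'(u) u' , \qquad U_{y y} = -u'' , \qquad U_{x y y} = -u''' ,
\]
and $f'(u) = b + \rho = p \gamma - c$. Thus, on the top,
\[
 N_y = -u''' + \frac{u' u''}{u} - b \rho u' , \qquad \Bigl(U_{x y} - \frac{U_x}{y}\Bigr)_y = -u''' - f'(u) u' + u' .
\]
Substituting this into~\eqref{eq:p2}, we obtain
\begin{align*}
 -P_y(x, 1) & = u''' - \frac{p u' u''}{u} + \bigl(p b \rho + (p - 1) c f'(u) + p - 1\bigr) u' \\
 & = u''' - \frac{p u' u''}{u} + (p - 1) (p \gamma^2 - c^2 + 1) u' \\
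 & = u^p \bigl(u^{-p} u'' + p u^{p - 1} + (c^2 - 1) u^{1 - p}\bigr)' . \qedhere
\end{align*}
\end{proof}

\subsection{The generator of dilations}

The function $Z = x U_x + y U_y$ is harmonic in $S$ and it vanishes on the bottom. By Lemma~\ref{lem:infinity}, it is smooth on $\overline{S}$ and it decays exponentially, together with all derivatives. It is therefore the extension of the even function
\[
 z = x u' + f(u) \in H^1(\R) ,
\]
and $\Lambda z = Z_y(\cdot, 1)$. We define smooth even functions $h$ and $q$ by
\begin{equation}
\label{eq:hq}
 L z = -\rho u h , \qquad q = \frac{z}{u} - h .
\end{equation}
Observe that
\begin{equation}
\label{eq:lminus}
 (L + \rho) u = 0 , \qquad (L + \rho) z = \rho u q .
\end{equation}

\begin{lemma}
\label{lem:h}
We have $h' > 0$ on $(0, \infty)$.
\end{lemma}

\begin{proof}
Since $\Lambda z = x f'(u) u' + f(u) - u''$, it follows that
\[
 -L z = u'' + f(u) (f'(u) - 1) = u'' + p u^{2 p - 1} + c (c + 1) u - (1 + c + c p) u^p .
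\]
Dividing by $u^p$, we find that
\[
 (p - 1) h = \bigl(u^{-p} u'' + p u^{p - 1} + (c^2 - 1) u^{1 - p}\bigr) + (1 + c) u^{1 - p} - (1 + c + c p) .
\]
The first term is non-decreasing by Lemma~\ref{lem:third}, and the second one has a positive derivative.
\end{proof}

\begin{lemma}
\label{lem:q}
The function $q$ has at most one zero in $(0, \infty)$, and $\sign q$ is non-increasing on $(0, \infty)$.
\end{lemma}

\begin{proof}
Let $\zeta = Z / U = -x a + y b$. By~\eqref{eq:ab},
\[
 \zeta_x = -a - x a_x + y b_x , \qquad \zeta_y = x b_x + b + y (a_x - r^2) .
\]
The terms containing $a_x$ cancel in the combination
\[
 y \zeta_x + x \zeta_y = -y a + (x^2 + y^2) b_x + x (b - y r^2) .
\]
By Lemma~\ref{lem:first}, $b_x \le 0$ for $x > 0$. By Lemma~\ref{lem:second}, $b - y r^2 \le r (1 - y r) \le 0$. Hence
\begin{equation}
\label{eq:zeta}
 \zeta_x + x \zeta_y < 0 \qquad \text{for $x > 0$ and $y = 1$.}
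\end{equation}
On the top, $\zeta = z / u$, and by~\eqref{eq:lminus},
\[
 u \zeta_y = Z_y - b Z = (L + \rho) z = \rho u q .
\]
Suppose that $x > 0$ and $q(x) \ge 0$. Then $\zeta_y(x, 1) \ge 0$, and so $\zeta_x(x, 1) < 0$ by~\eqref{eq:zeta}. Together with Lemma~\ref{lem:h}, this gives $q'(x) < 0$.

Now suppose that $0 < x_1 < x_2$ and $q(x_1) \le 0 \le q(x_2)$. Then the maximum of $q$ over $[x_1, x_2]$ is non-negative, and it is attained at a point of $(x_1, x_2]$. At this point $q' \ge 0$, which is impossible. Both assertions follow.
\end{proof}

\section{The linearised operator}
\label{sec:nondeg}

\subsection{Changes of sign}

The following lemma is a version of the oscillation estimate of Frank and Lenzmann~\cite{fl13}; see also~\cite{fls16}. The potential $W$ is not assumed to be monotone. Nodal domains which do not meet the axis are excluded by means of~\eqref{eq:odd}, an idea which is used for local equations in~\cite{dgp99}.

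\begin{lemma}
\label{lem:nodal}
Let $W$ be an even measurable function such that $0 \le W \le p \gamma$ and $\mu(W) = 1$. If $v \in \hil_e$ and $T_W v = v$, then $v$ is continuous and it changes sign at most once on $(0, \infty)$.
\end{lemma}

\begin{proof}
The function $v = G * (W v)$ belongs to $H^1(\R)$, so $v$ and its extension $V$ are continuous. Consider the functions $\Phi \in H^1(S)$ with trace $0$ on the bottom, and denote the trace of $\Phi$ on the top by $\ph$. Define
\[
 \form(\Phi) = \iint_S |\nabla \Phi|^2 dx dy + \int_\R (c - W) \ph^2 dx ,
\]
and let $\form(\cdot, \cdot)$ be the corresponding bilinear form. By~\eqref{eq:dirichlet}, $\form(V, \Phi) = 0$ for all such $\Phi$, and $\form(\Phi) \ge \|\ph\|^2 - (T_W \ph, \ph)$, with equality only for harmonic $\Phi$. Since harmonic functions are analytic, we have the following property:
\begin{itemize}
\item[($*$)] if $\form(\Phi) = 0$, $(T_W \ph, \ph) \le \|\ph\|^2$ and $\Phi$ vanishes on a non-empty open subset of $S$, then $\Phi = 0$.
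\end{itemize}

By a \emph{nodal domain} we mean a connected component of the set $\{V \ne 0\}$ in $[0, \infty) \times (0, 1]$. A nodal domain $\Omega$ is relatively open. The set $\Omega \cap S_+$ is connected and dense in $\Omega$. As in the proof of Courant's theorem, $V \ind_\Omega$ belongs to $H^1(S_+)$, and its gradient is $\ind_\Omega \nabla V$. Let $\Phi_\Omega$ be the even extension of $V \ind_\Omega$ to $S$. Then $\form(\Phi_\Omega) = \form(V, \Phi_\Omega) = 0$, and $\form(\Phi_\Omega, \Phi_{\Omega'}) = 0$ for distinct nodal domains $\Omega$, $\Omega'$.

We claim that there are at most two nodal domains. Suppose that $\Omega_1$, $\Omega_2$, $\Omega_3$ are distinct ones. There is a non-zero linear combination $\Phi$ of $\Phi_{\Omega_1}$ and $\Phi_{\Omega_2}$ whose trace $\ph$ is orthogonal in $\hil$ to the first eigenfunction of $T_W$ on $\hil_e$. Since $\mu(W) = 1$, we have $(T_W \ph, \ph) \le \|\ph\|^2$. Furthermore, $\form(\Phi) = 0$, and $\Phi$ vanishes on $\Omega_3$. This contradicts~($*$), and the claim is proved.

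Suppose that $v$ changes sign at least twice on $(0, \infty)$. Replacing $v$ by $-v$ if necessary, we find $0 < x_1 < x_2 < x_3$ such that $v(x_1) > 0$, $v(x_2) < 0$ and $v(x_3) > 0$. By the claim, there is exactly one nodal domain in which $V > 0$, and exactly one, say $\Omega$, in which $V < 0$. Hence the points $(x_1, 1)$ and $(x_3, 1)$ can be joined by a simple arc on which $V > 0$, and which lies in $S_+$ apart from its endpoints. This arc and the segment $[x_1, x_3] \times \{1\}$ form a Jordan curve.

The connected set $\Omega \cap S_+$ does not meet this curve. It contains the points just below $(x_2, 1)$, which lie inside the curve. Therefore, $\Omega$ is at a positive distance from the axis. It follows that the \emph{odd} extension $\Phi$ of $V \ind_\Omega$ belongs to $H^1(S)$, it vanishes near the axis, and $\form(\Phi) = \form(\Phi_\Omega) = 0$. The trace $\ph$ of $\Phi$ is odd, so $(T_W \ph, \ph) \le \|\ph\|^2$ by~\eqref{eq:odd}. This again contradicts~($*$).
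\end{proof}

\subsection{Non-degeneracy}

\begin{proposition}
\label{prop:gap}
We have $\mu(p \gamma) < 1$.
\end{proposition}

\begin{proof}
For $\lambda \in [0, \infty]$, define
\[
 \omega_\lambda = \frac{|q|}{\lambda + |q|} \, , \qquad W_\lambda = \gamma + \rho \omega_\lambda .
\]
By Lemma~\ref{lem:q}, $q \ne 0$ almost everywhere. Thus $W_0 = p \gamma$, $W_\infty = \gamma$ and $\gamma \le W_\lambda \le p \gamma$. Since $\gamma$ decays exponentially, $W_\lambda$ is a continuous function of $\lambda \in [0, \infty]$ with values in $L^2(\R)$. Hence $\mu(W_\lambda)$ is continuous, and $\mu(W_\infty) < 1$ by Lemma~\ref{lem:pf}.

Suppose that $\mu(W_0) \ge 1$. Then $\mu(W_\lambda) = 1$ for some $\lambda \in [0, \infty)$. Let $v \in \hil_e$ be a corresponding eigenfunction. It belongs to the kernel of the self-adjoint operator
\[
 L_\lambda = \Lambda + c - W_\lambda = L + \rho - \rho \omega_\lambda .
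\]
Observe that $q = \omega_\lambda (\lambda \sign q + q)$. By~\eqref{eq:hq} and~\eqref{eq:lminus},
\[
 L_\lambda u = -\rho u \omega_\lambda , \qquad L_\lambda z = \rho u \Bigl(q - \omega_\lambda \, \frac{z}{u}\Bigr) = -\rho u \omega_\lambda (h - \lambda \sign q) .
\]
Both functions are even, and they are orthogonal to $v$ in $L^2(\R)$. Therefore, with $g = h - \lambda \sign q$,
\begin{equation}
\label{eq:orth}
 \int_0^\infty \rho u \omega_\lambda v \, dx = 0 , \qquad \int_0^\infty \rho u \omega_\lambda g v \, dx = 0 .
\end{equation}
The weight $\rho u \omega_\lambda$ is positive almost everywhere. By Lemmas~\ref{lem:h} and~\ref{lem:q}, $g$ is strictly increasing on $(0, \infty)$.

By the first equality in~\eqref{eq:orth}, $v$ changes sign on $(0, \infty)$, and by Lemma~\ref{lem:nodal} it does so exactly once. We may assume that $v \ge 0$ on $(0, x_0)$ and $v \le 0$ on $(x_0, \infty)$ for some $x_0 > 0$. Then
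\[
 \int_0^\infty \rho u \omega_\lambda (g - g(x_0)) v \, dx < 0 ,
\]
which contradicts~\eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nondeg}]
The operator $L$ preserves parity, its essential spectrum is $[1 + c, \infty)$, and its quadratic form is $\|\ph\|^2 - (T_{p \gamma} \ph, \ph)$. By Lemma~\ref{lem:pf}, $L$ is non-negative on odd functions, and there its kernel is spanned by $u'$. On $\hil_e$ we have $T_{p \gamma} u = p u$. By Proposition~\ref{prop:gap}, all other eigenvalues of $T_{p \gamma}$ on $\hil_e$ are less than $1$. Hence the form is negative at $u$, and positive definite on the orthogonal complement of $u$ in $\hil_e$. It follows that on even functions $L$ has exactly one negative eigenvalue and a trivial kernel.
\end{proof}

\section{Uniqueness}
\label{sec:unique}

Since Proposition~\ref{prop:gap} holds for every positive solution, no continuation in the parameters is needed. Instead, the basins of attraction of the iteration in Theorem~\ref{th:iter} are studied.

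Let $\Sigma$ be the set of symmetric decreasing $\ph \in \hil$ with $\|\ph\| = 1$. It is closed in $\hil$. It is also connected, because normalised convex combinations of elements of $\Sigma$ belong to $\Sigma$. For non-zero $\ph \in L^{p + 1}(\R)$, define
\[
 F(\ph) = G * |\ph|^p , \qquad \iter(\ph) = \frac{F(\ph)}{\|F(\ph)\|} \, , \qquad J(\ph) = \int_\R |\ph|^{p + 1} dx .
\]
Convolution with $G$ maps $L^{(p + 1) / p}(\R)$ boundedly into $\hil$, by duality. Hence $F$ and $\iter$ are $C^1$ maps from $L^{p + 1}(\R) \setminus \{0\}$ into $\hil$. The convolution of symmetric decreasing functions is symmetric decreasing, so $\iter$ maps $\Sigma$ into itself.

If $\ph \in \Sigma$ is a fixed point of $\iter$, then $F(\ph) = \kappa \ph$ with $\kappa > 0$, and $u = \kappa^{-1 / (p - 1)} \ph$ is an even positive solution. Conversely, by Lemma~\ref{lem:sym}, every even positive solution arises in this way.

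\begin{lemma}
\label{lem:attract}
Every fixed point $\ph \in \Sigma$ of $\iter$ has a neighbourhood in $\hil_e$ in which all orbits of $\iter$ converge to $\ph$ at a geometric rate.
\end{lemma}

\begin{proof}
Let $u$ and $\kappa$ be as above, and let $\gamma = u^{p - 1} = \ph^{p - 1} / \kappa$. The derivative of $F$ at $\ph$ is $\kappa T_{p \gamma}$. Hence the derivative of $\iter$ at $\ph$ is $\Pi T_{p \gamma}$, where $\Pi$ is the orthogonal projection onto the complement of $\ph$ in $\hil$. Recall that $T_{p \gamma}$ is self-adjoint and non-negative, and that $\ph$ is its first eigenfunction. Therefore, the norm of $\Pi T_{p \gamma}$ on $\hil_e$ is $\mu(p \gamma)$, which is less than $1$ by Proposition~\ref{prop:gap}. Thus $\iter$ is a strict contraction of a small ball in $\hil_e$ centred at $\ph$.
\end{proof}

\begin{lemma}
\label{lem:orbit}
If $\ph_0 \in \Sigma$ and $\ph_{n + 1} = \iter(\ph_n)$, then $J(\ph_n)$ is non-decreasing, and $\ph_n$ converges in $\hil$ to a fixed point of $\iter$.
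\end{lemma}

\begin{proof}
By convexity of $J$,
\begin{align*}
 J(\ph_{n + 1}) - J(\ph_n) & \ge (p + 1) \bigl(F(\ph_n), \ph_{n + 1} - \ph_n\bigr) \\
 & = \tfrac{1}{2} (p + 1) \|F(\ph_n)\| \, \|\ph_{n + 1} - \ph_n\|^2 .
\end{align*}
Hence $J(\ph_n)$ is non-decreasing, and $\|F(\ph_n)\| \ge (F(\ph_n), \ph_n) = J(\ph_n) \ge J(\ph_0) > 0$. Since $J$ is bounded on $\Sigma$, it follows that $\|\ph_{n + 1} - \ph_n\| \to 0$.

Every $\ph \in \Sigma$ satisfies $\ph(x)^2 \le \|\ph\|_2^2 / (2 |x|)$. Since $p > 1$, the integral of $\ph^{p + 1}$ over $\{|x| > R\}$ tends to zero as $R \to \infty$, uniformly in $\ph \in \Sigma$. Together with local compactness of the embedding, this shows that $\Sigma$ is relatively compact in $L^{p + 1}(\R)$.

Choose a subsequence $\ph_{n_j}$ which converges in $L^{p + 1}(\R)$ to some $\ph$. Then $J(\ph) \ge J(\ph_0) > 0$, and so $\ph_{n_j + 1} \to \iter(\ph)$ in $\hil$. Consequently, $\ph_{n_j} \to \iter(\ph)$ in $\hil$, and thus $\ph = \iter(\ph) \in \Sigma$. By Lemma~\ref{lem:attract}, the entire sequence converges to $\ph$.
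\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:unique} and~\ref{th:iter}]
By Lemma~\ref{lem:orbit}, $\Sigma$ is the disjoint union of the basins of attraction of the fixed points of $\iter$. By Lemma~\ref{lem:attract} and continuity of $\iter$, each basin is open in $\Sigma$. Since $\Sigma$ is non-empty and connected, there is exactly one fixed point, and hence exactly one even positive solution. Theorem~\ref{th:unique} now follows from Lemmas~\ref{lem:sym} and~\ref{lem:infinity}. Theorem~\ref{th:iter} follows from Lemmas~\ref{lem:attract} and~\ref{lem:orbit}, because $\iter$ is homogeneous of degree zero.
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{Sharp trace inequality in a strip}

\begin{corollary}
\label{cor:trace}
Let $U$ be the extension of the even positive solution $u$. If $\Phi \in H^1(S)$ has trace $0$ on the bottom and trace $\ph$ on the top, then
\[
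 \iint_S |\nabla \Phi|^2 dx dy + c \int_\R \ph^2 dx \ge \|u\|_{p + 1}^{p - 1} \|\ph\|_{p + 1}^2 .
\]
Equality holds if and only if $\Phi$ is a multiple of a horizontal translate of $U$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:orbit} and Theorem~\ref{th:iter}, the maximum of $J$ over $\Sigma$ is attained at $u / \|u\|$. Since $\|u\|^2 = \|u\|_{p + 1}^{p + 1}$, formula~\eqref{eq:dirichlet} gives the inequality for symmetric decreasing $\ph$, with equality for $\Phi = U$. The general case follows by Steiner symmetrisation of $|\Phi|$ in the variable $x$. This operation does not increase the Dirichlet integral, and it preserves the $L^q$ norms of the trace.

Suppose that equality holds for a non-zero $\Phi$. Then it holds for $|\Phi|$ as well, so by~\eqref{eq:dirichlet} both functions are harmonic. Hence $\Phi$ has constant sign. By the Euler--Lagrange equation, a multiple of $\ph$ is a positive solution, and Theorem~\ref{th:unique} applies.
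\end{proof}

\subsection{Dependence on the speed}

The stability theory of Bona, Souganidis and Strauss~\cite{bss87} and of Weinstein~\cite{w87} starts from a smooth curve of solitary waves with the spectral properties listed in Theorem~\ref{th:nondeg}. Its criterion is the sign of the derivative of the mass $M(c) = \|u_c\|_2^2$, where $u_c$ denotes the even positive solution with parameter $c$.

\begin{corollary}
\label{cor:branch}
The map $c \mapsto u_c$ is of class $C^1$ from $(-1, \infty)$ into $H^{1/2}(\R)$. If $p \ge 5$, then $M'(c) < 0$ for all $c > -1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:nondeg}, the implicit function theorem applies to the equation $\Lambda v + c v - |v|^p = 0$ in the space of even functions. The nearby solutions are non-zero, hence positive, and by Theorem~\ref{th:unique} they are equal to $u_c$. This proves the first assertion. With $u = u_c$ and $\dot{u} = \partial_c u_c$ we have $L \dot{u} = -u$, and so $M'(c) = -2 \langle L \dot{u}, \dot{u} \rangle$.

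The function $u$ is a critical point of the functional $\frac{1}{2} \|v\|^2 - J(v) / (p + 1)$. At $v(x) = t^{1/2} u(t x)$ this functional takes the value
\[
 I(t) = \frac{1}{4 \pi} \int_\R (\psi(t \xi) + c) |\hat{u}(\xi)|^2 d\xi - \frac{t^{(p - 1) / 2}}{p + 1} \, J(u) .
\]
Thus $I'(1) = 0$ and $I''(1) = \langle L \ph, \ph \rangle$, where $\ph = x u' + \frac{1}{2} u$. Elimination of $J(u)$ gives
\[
 \langle L \ph, \ph \rangle = \frac{1}{4 \pi} \int_\R \Bigl(\xi^2 \psi''(\xi) - \frac{p - 3}{2} \, \xi \psi'(\xi)\Bigr) |\hat{u}(\xi)|^2 d\xi .
\]
The function $\phi$ in~\eqref{eq:phi} satisfies $\phi' > 0$ and $\phi'' < 0$. Hence $\xi \psi'(\xi) > 0$ and $\xi^2 \psi''(\xi) < \xi \psi'(\xi)$ for $\xi \ne 0$. It follows that $\langle L \ph, \ph \rangle < 0$ when $p \ge 5$.

Furthermore, $\langle L \dot{u}, \ph \rangle = -\langle u, \ph \rangle = 0$. Since $\dot{u} \ne 0$, this implies that $\dot{u}$ and $\ph$ are linearly independent. If $\langle L \dot{u}, \dot{u} \rangle \le 0$, then the form of $L$ is non-positive on a two-dimensional subspace of $\hil_e$, contrary to Proposition~\ref{prop:gap}. Therefore, $M'(c) < 0$.
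\end{proof}

\begin{remark}
For $p < 5$ the sign of $M'(c)$ is not determined in this article. The limiting Korteweg--de Vries and Benjamin--Ono equations suggest that $M'$ is everywhere positive when $p \le 3$, and that it changes sign when $3 < p < 5$.
\end{remark}

\end{document}
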